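\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\coo}{c_{00}}

\begin{document}

\title[Uniform upper estimates]{A short proof that upper estimates for
weakly null sequences are uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a normalized basic sequence. Freeman, extending work of
Knaust and Odell, showed that if each normalized weakly null sequence
in a Banach space has a subsequence dominated by $V$, then one
domination constant serves for all of them. We give a short proof,
modelled on that of the Open Mapping Theorem. It needs neither
transfinite induction nor $C(K)$ spaces, and for the bases of $c_0$
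and $\ell_p$ it needs no Ramsey theory.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A linear estimate which holds at each point of a Banach space, with a
constant depending on the point, often holds with one constant on the
whole unit ball. The Uniform Boundedness Principle and the Open
Mapping Theorem are the classical instances. The estimates studied
here hold only after passing to a subsequence, and we show that the
proof of the second of these theorems applies to them as well.

Suppose that each normalized weakly null sequence in a Banach space
has a subsequence equivalent to the unit vector basis of $\ell_p$,
where $1<p<\infty$. Examples of Johnson and Odell \cite{JO} show that
the equivalence constants need not be bounded. Upper estimates behave
better. Knaust and Odell proved that they are automatically uniform,
first for $c_0$ \cite{KO1} and then for $\ell_p$ \cite{KO2}, and
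Freeman \cite{F} proved the same for every normalized basic sequence.
We use his terminology.

\begin{defn}\label{D1.1}
Let $V=(v_i)$ be a normalized basic sequence. A sequence $(x_i)$ in a
Banach space $X$ is \emph{$C$-dominated} by $V$ if
\[
\Big\|\sum_i a_ix_i\Big\|\leq C\Big\|\sum_i a_iv_i\Big\|
\qquad\text{for all }(a_i)\in\coo,
\]
and is \emph{dominated} by $V$ if this is true for some $C<\infty$.
Property $(S_V)$ means that each normalized weakly null sequence in
$X$ has a subsequence dominated by $V$. Property $(U_V)$ means that,
for a single $C<\infty$, each such sequence has a subsequence
$C$-dominated by $V$.
\end{defn}

Our purpose is to give a new proof of the following theorem.

\begin{thm}[Freeman]\label{T1.2}
For every normalized basic sequence $V$ and every Banach space $X$,
properties $(S_V)$ and $(U_V)$ are equivalent.
\end{thm}

The earlier proofs take weakly null sequences $x^1,x^2,\ldots$ with
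worse and worse constants, and seek a weighted sum of them with no
dominated subsequence. The difficulty is that the tail of the sum,
although uniformly small, might cancel the bad behavior of $x^n$.
Knaust and Odell, and then Freeman, overcome this by transfinite
induction in $C(K)$ for countable compact $K$, followed by a transfer
of the general problem to such a space. Brixey, Causey and Frankart
\cite{BCF} proved a related theorem without $C(K)$ spaces, and Causey
\cite{C} used their method to reprove and generalize
Theorem~\ref{T1.2}. In those two papers the tail is controlled by
locating the least ordinal $\xi$ for which uniformity fails on the
fine Schreier family $\mathcal F_\xi$. This also yields ordinal
information, which we do not attempt to recover.

We keep the weighted sum, but we do not control the domination
constant of its tail. We first prove only that each weakly null
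sequence in the unit ball has a subsequence \emph{within $1/2$} of one
that satisfies a uniform estimate. For this weaker statement a
uniformly small tail does no harm. We then remove the error by
iterating and passing to a diagonal subsequence. The scheme of
approximating and then iterating comes from the Banach--Schauder proof
of the Open Mapping Theorem and from Zabreiko's lemma on countably
subadditive seminorms \cite{Z}. What is new, as far as we know, is its
use in this problem. Apart from Baire's theorem, the only result we
quote is the Galvin--Prikry theorem, which is applied once.

Section~\ref{S2} states the two steps and proves two preliminary
lemmas. The steps are carried out in Sections~\ref{S3} and~\ref{S4},
and Section~\ref{S5} contains two examples.

Scalars may be real or complex, and $B_Y$ is the closed unit ball of a
Banach space $Y$. For an infinite set $L\subset\N$, the collection of
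its infinite subsets is $[L]^\omega$, and each of these is identified
with its increasing enumeration. If $x=(x_i)$ is a sequence and
$M=(m_i)\in[\N]^\omega$, then $x_M$ is the subsequence
$(x_{m_i})_{i=1}^\infty$.

\section{Main Results}\label{S2}

Fix $X$ and $V$. Passing to the equivalent norm
$\sup_{k\leq l}\|\sum_{i=k}^l a_iv_i\|$ on the span of $V$ affects
neither $(S_V)$ nor $(U_V)$, so we assume that $V$ is normalized and
bimonotone. Thus for all $(a_i)\in\coo$ and $n\in\N$,
\begin{equation}\label{E1}
\Big\|\sum_i a_iv_i\Big\|\leq1\quad\Longrightarrow\quad
|a_n|\leq1\ \text{ and }\ \Big\|\sum_{i\geq n}a_iv_i\Big\|\leq1.
\end{equation}

\begin{defn}\label{D2.1}
Let $W$ be the Banach space of all weakly null sequences $x=(x_i)$ in
$X$, with the norm $\|x\|_\infty=\sup_i\|x_i\|$.
\begin{enumerate}
\item[(i)] For a sequence $x$ in $X$, let $d(x)\in[0,\infty]$ be the
least $C$ such that $x$ is $C$-dominated by $V$, with $d(x)=\infty$ if
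there is none. The hereditary version of this constant is
\[
h(x)=\sup\{d(x_M):M\in[\N]^\omega\}.
\]
\item[(ii)] We call $x\in W$ \emph{$K$-approximable} if some
subsequence of $x$ can be written as $u+r$, where $u,r\in W$,
$h(u)\leq K$ and $\|r\|_\infty\leq1/2$.
\end{enumerate}
\end{defn}

Both $d$ and $h$ are subadditive and absolutely homogeneous, and
$h(x_M)\leq h(x)$ for all $M$. By \eqref{E1} we also have
\begin{equation}\label{E2}
d(x)\leq\sum_i\|x_i\|.
\end{equation}

The two steps of the proof are as follows.

\begin{prop}\label{P2.2}
If $X$ has $(S_V)$, then there is $K<\infty$ such that every
$x\in B_W$ is $K$-approximable.
\end{prop}

\begin{prop}\label{P2.3}
If every $x\in B_W$ is $K$-approximable, then every $x\in B_W$ has a
subsequence which is $(2K+1)$-dominated by $V$.
\end{prop}

Together they show that $(S_V)$ implies $(U_V)$. The converse is
trivial, so Theorem~\ref{T1.2} follows.

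Before proving the propositions, we put the hypothesis $(S_V)$ in a
more convenient form. First we dispose of the normalization.

\begin{lem}\label{L2.4}
If $X$ has $(S_V)$, then each $x\in W$ has a subsequence $x_M$ with
$d(x_M)<\infty$.
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that
$\sum_i\big|\|x_i\|-\lambda\big|<\infty$ for some $\lambda\geq0$. If
$\lambda=0$, apply \eqref{E2}. If $\lambda>0$, we may assume that no
$x_i$ is zero. Then $z=(x_i/\|x_i\|)$ is normalized and weakly null,
so $d(z_M)<\infty$ for some $M$. By \eqref{E2},
$d(x_M)\leq\lambda d(z_M)+\sum_i\big|\|x_i\|-\lambda\big|<\infty$.
\end{proof}

Next we replace $d$ by $h$. This step is \cite[Lemma 2.5]{F}, and we
include a short proof. Give $[\N]^\omega$ the topology whose basic
open sets are obtained by prescribing a finite initial segment. Each
$[L]^\omega$ is then a closed subset of $\N^\N$, and hence is
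completely metrizable. The Galvin--Prikry theorem \cite{GP} states
that for each Borel set $A\subset[\N]^\omega$ there is
$L\in[\N]^\omega$ such that $[L]^\omega$ is either contained in $A$ or
disjoint from $A$.

\begin{lem}\label{L2.5}
If $X$ has $(S_V)$, then each $x\in W$ has a subsequence $x_N$ with
$h(x_N)<\infty$.
\end{lem}

\begin{proof}
The sets $A_k=\{M\in[\N]^\omega:d(x_M)\leq k\}$, $k\in\N$, are closed,
since $d(x_M)>k$ is witnessed by finitely many terms of $M$. By
Lemma~\ref{L2.4}, their union meets $[L]^\omega$ for every $L$. By the
Galvin--Prikry theorem, it therefore contains some $[L]^\omega$.
Baire's theorem in $[L]^\omega$ now gives $k\in\N$ and
$l_1<\dots<l_p$ in $L$ such that $A_k$ contains every member of
$[L]^\omega$ which begins with $l_1,\dots,l_p$.

Let $N=\{l\in L:l>l_p\}$. If $M\in[N]^\omega$, then replacing the
first $p$ terms of $M$ by $l_1,\dots,l_p$ produces a member of $A_k$.
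Hence $d(x_M)\leq k+2p\|x\|_\infty$ by \eqref{E2}, and this bound does
not depend on $M$.
\end{proof}

\section{Proof of Proposition \ref{P2.2}}\label{S3}

\begin{proof}
Suppose that for every $K$ some $x\in B_W$ is not $K$-approximable. No
subsequence of such an $x$ is $K$-approximable, so by Lemma~\ref{L2.5}
we can arrange that $h(x)<\infty$. We may thus choose
$x^1,x^2,\ldots\in B_W$ recursively so that $h(x^n)<\infty$ and $x^n$
is not $K_n$-approximable, where
\[
K_n=4^n\Big(n+\sum_{j<n}h(x^j)\Big).
\]
Let $y=\sum_{j=1}^\infty4^{-j}x^j\in W$. By Lemma~\ref{L2.5} there are
$M\in[\N]^\omega$ and $n\in\N$ with $h(y_M)\leq n$. Put
\[
u=4^n\Big(y_M-\sum_{j<n}4^{-j}x^j_M\Big)
 =x^n_M+\sum_{j>n}4^{n-j}x^j_M\in W.
\]
The first expression shows that $h(u)\leq K_n$, and the second that
$\|x^n_M-u\|_\infty\leq1/3$. So $x^n$ is $K_n$-approximable, a
contradiction.
\end{proof}

\section{Proof of Proposition \ref{P2.3}}\label{S4}

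Here it is convenient to let subsequences keep their original indices.
A family indexed by an infinite subset of $\N$ is regarded as a
sequence by listing the indices in increasing order.

\begin{proof}
Let $x\in B_W$, and put $M_0=\N$ and $r^0=x$. For $n=1,2,\ldots$ we
apply the hypothesis to $2^{n-1}r^{n-1}\in B_W$ and rescale. This
gives $M_n\in[M_{n-1}]^\omega$ and $u^n,r^n\in W$, both indexed by
$M_n$, such that
\[
r^{n-1}_m=u^n_m+r^n_m\quad(m\in M_n),\qquad
h(u^n)\leq2^{1-n}K,\qquad \|r^n\|_\infty\leq2^{-n}.
\]
Let $m_i$ be the $i$th element of $M_i$. Then $m_1<m_2<\cdots$ and
\begin{equation}\label{E3}
x_{m_i}=\sum_{n=1}^iu^n_{m_i}+r^i_{m_i}\qquad\text{for all }i\in\N.
\end{equation}

Let $(a_i)\in\coo$ with $\|\sum_ia_iv_i\|\leq1$, and fix $n\in\N$. The
first $n-1$ elements of $M_n$, followed by $m_n,m_{n+1},\ldots$, form
an infinite subset of $M_n$ whose $i$th element is $m_i$ for all
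$i\geq n$. The corresponding subsequence of $u^n$ is
$h(u^n)$-dominated by $V$, so by \eqref{E1},
\[
\Big\|\sum_{i\geq n}a_iu^n_{m_i}\Big\|
\leq h(u^n)\Big\|\sum_{i\geq n}a_iv_i\Big\|\leq2^{1-n}K.
\]
Since $|a_i|\leq1$ for all $i$, it follows from \eqref{E3} that
\begin{align*}
\Big\|\sum_ia_ix_{m_i}\Big\|
&\leq\sum_{n}\Big\|\sum_{i\geq n}a_iu^n_{m_i}\Big\|
 +\sum_i\|r^i_{m_i}\|\\
&\leq\sum_{n=1}^\infty2^{1-n}K+\sum_{i=1}^\infty2^{-i}=2K+1.\qedhere
\end{align*}
\end{proof}

\section{Examples}\label{S5}

The proof of Theorem~\ref{T1.2} is now complete. The following
examples show where its hypotheses enter.

\begin{exmp}
Let $V$ be the unit vector basis of $c_0$ or of $\ell_p$. Every
subsequence of $V$ is $1$-equivalent to $V$, so for any sequence $x$
and any $(m_i)\in[\N]^\omega$,
\[
\Big\|\sum_ia_ix_{m_i}\Big\|\leq d(x)\Big\|\sum_ia_iv_{m_i}\Big\|
=d(x)\Big\|\sum_ia_iv_i\Big\|
\]
whenever $d(x)<\infty$. Thus $h=d$, and Lemma~\ref{L2.5} is the same
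statement as Lemma~\ref{L2.4}. The theorems of Knaust and Odell
\cite{KO1,KO2} therefore follow from Lemma~\ref{L2.4} and
Sections~\ref{S3} and~\ref{S4}, without the theorems of Baire or of
Galvin and Prikry.
\end{exmp}

\begin{exmp}
After Lemma~\ref{L2.4}, weak convergence plays no role. Let
$R\subset\ell_\infty(X)$ be a Banach space under a norm
$\|\cdot\|_R\geq\|\cdot\|_\infty$, and suppose that $B_R$ contains all
subsequences of its members. Assume that each member of $R$ has a
subsequence dominated by $V$. Replace $(W,\|\cdot\|_\infty)$ by
$(R,\|\cdot\|_R)$ throughout, and use this assumption in place of
$(S_V)$ and Lemma~\ref{L2.4}. The proofs above then give a constant
$C$ such that each member of $B_R$ has a subsequence $C$-dominated by
$V$. Such spaces $R$ were considered in \cite{BCF}, and the conclusion
is due to Causey \cite[Theorem 1.3]{C}.
\end{exmp}

\end{document}
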